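\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\eb{\mathbf{e}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Cc{\mathcal{C}}
\def\Tc{\mathcal{T}}
\DeclareMathOperator{\BoxOp}{Box}
\newcommand{\mva}{\mu_{\mathrm{va}}}
\newcommand{\mmidp}{\mu_{\mathrm{midp}}}
\newcommand{\midp}{\mu_{\mathrm{idp}}}
\newcommand{\mHilb}{\mu_{\mathrm{Hilb}}}
\newcommand{\mhole}{\mu_{\mathrm{hole}}}
\newcommand{\mEhr}{\mu_{\mathrm{Ehr}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Inequalities for dilated polytopes]{An elementary proof of the
Cox--Haase--Hibi--Higashitani inequalities for dilated polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox, Haase, Hibi and Higashitani proved a system of inequalities among six
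invariants that govern the integer decomposition property of the dilations of
an integral convex polytope. We derive the whole system by rounding coordinates
in one fixed dissection and grouping summands. Neither Ehrhart--Macdonald
reciprocity nor the vertex cone criterion for very ampleness is used. The same
grouping argument shortens the analysis of their extremal examples.
\end{abstract}

\maketitle

\section*{Introduction}

An integral convex polytope, that is, the convex hull of finitely many integer
points, need not have the integer decomposition property, but its large
dilations do. In dimension $d\ge 2$, every factor $k\ge d-1$ suffices
\cite{EW,LTZ,BGT}. Cox, Haase, Hibi and Higashitani \cite{CHHH} refined this
bound to a system of inequalities among six invariants. These and related
invariants were studied further in \cite{LM,LeTran}. Our purpose is to give a
short proof of the inequalities from first principles.

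{\bf (0.1)}
Let $\Pc\subset\RR^N$ be an integral convex polytope of dimension $d$. Write
$\Cc=\Cc(\Pc)$ for the cone generated by $\Pc\times\{1\}$, and $\Lambda$ for
the lattice of integer points in the linear span of $\Cc$. Interiors of cones
are taken in this span. The \emph{degree} of a point is its last coordinate.
Put $M=\Cc\cap\Lambda$, and let $M_n$ be the set of its elements of degree $n$,
a copy of $n\Pc\cap\ZZ^N$.

The dilation $k\Pc$ has the \emph{integer decomposition property} (IDP) if, for
all $n\ge1$, each element of $M_{kn}$ is a sum of $n$ elements of $M_k$. It is
\emph{very ample} if this holds for all sufficiently large $n$.

{\bf (0.2)}
The \emph{minimal Hilbert basis} of $\Cc$ consists of the nonzero elements of
$M$ that are not sums of two nonzero elements of $M$. By induction on the
degree, it generates $M$.

{\bf (0.3)}
Let $\Sc\subset\Pc$ be an integral $d$-simplex with vertices $v_0,\dots,v_d$.
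Whenever $\Sc$ is under discussion, $a_i$ denotes $(v_i,1)\in M_1$, and the
numbers $r_i$ are called the \emph{$\Sc$-coordinates} of $\sum_i r_ia_i$. Set
\[
\Pi(\Sc)=\Bigl\{\sum_{i=0}^d r_ia_i : 0\le r_i<1\Bigr\},\qquad
\BoxOp(\Sc)=\Pi(\Sc)\cap\Lambda .
\]
The simplex is \emph{empty} if it has no integer points besides its vertices.
A \emph{hole} of $\Pc$ is a point that lies in $\BoxOp(\Sc)$ for some empty
$d$-simplex $\Sc\subset\Pc$ and is not a sum of elements of $M_1$. The empty
sum is allowed throughout.

{\bf (0.4)}
The \emph{$\delta$-vector} $(\delta_0,\dots,\delta_d)$ of $\Pc$ is defined by
\[
\sum_{x\in M}t^{\deg x}
=\frac{\delta_0+\delta_1t+\dots+\delta_dt^d}{(1-t)^{d+1}} .
\]

\begin{Definition}[\cite{CHHH}]
The six invariants of $\Pc$ are as follows:
\begin{itemize}
\item $\mva$, the least $k\ge1$ such that $k\Pc$ is very ample;
\item $\mmidp$, the least $k\ge1$ such that $k\Pc$ has (IDP);
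\item $\midp$, the least $k\ge1$ such that $m\Pc$ has (IDP) for all $m\ge k$;
\item $\mHilb$, the top degree in the minimal Hilbert basis of $\Cc$;
\item $\mhole$, the top degree of a hole, or $1$ if there is no hole;
\item $\mEhr$, the largest $j\ge1$ with $\delta_j\ne0$, or $1$ if there is none.
\end{itemize}
\end{Definition}

Section 1 proves the main theorem of \cite{CHHH}, our Theorem \ref{main}. The
original proof relies on two substantial outside results. One is
Ehrhart--Macdonald reciprocity, used for $\mhole\le\mEhr$. The other is the
characterization of very ampleness by the Hilbert bases of the vertex cones,
used for $\mva\le\mHilb$. We quote only the fact that a polytope can be
triangulated. Vertex cones disappear because $\mva\le\mHilb$ and
$\midp\le\mhole$ turn out to be two cases of a single grouping argument.
Reciprocity is replaced by rounding up the coordinates of one point.

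The tools have a history. Rounding down in an empty simplex and reflecting a
box point are the classical steps behind the bound $d-1$; see \cite{EW,LTZ}.
Both are used in \cite{CHHH}, as is grouping around one large summand, and the
vertex cone argument there pads Hilbert basis elements with copies of a vertex.
The statement of Lemma \ref{interior} is a known consequence of reciprocity
\cite[Theorem 4.5]{BR}. Our direct proof of it uses the generic shift of Beck
and Sottile \cite{BS}.

The remaining sections are applications and are not needed for Theorem
\ref{main}. In Section 2 we reprove Theorems 2.1 and 2.6 of \cite{CHHH} without
computing a Hilbert basis. In Section 3 we obtain two further bounds on
$\midp$.

\section{Inequalities among the invariants}

This section is devoted to the following result.

\begin{Theorem}[{\cite[Theorem 1.1]{CHHH}}]\label{main}
Every integral convex polytope of dimension $d\ge2$ satisfies
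\begin{gather*}
1\le\mva\le\mmidp\le\midp\le\mhole\le\mEhr\le d,\\
\mva\le\mHilb\le\mhole\le d-1 .
\end{gather*}
\end{Theorem}

The hypothesis $d\ge2$ is implicit in \cite{CHHH}, since $1\le\mhole\le d-1$.
For a segment, all six invariants equal $1$.

Any polytope has a triangulation without new vertices \cite[Theorem 3.1]{BR}.
So $\Pc$ can be cut into integral $d$-simplices with disjoint interiors. Fix
such a dissection $\Tc$ with as many members as possible. Each member is empty,
since an integer point other than a vertex could be used to cut it further.

A point $z\in\Cc$ lies in $\Cc(\Sc)$ for some $\Sc\in\Tc$. Rounding down its
$\Sc$-coordinates $r_i$ gives
\begin{equation}\label{round}
z=\underbrace{\sum_i\bigl(r_i-\lfloor r_i\rfloor\bigr)a_i}_{\in\,\Pi(\Sc)}
+\sum_i\lfloor r_i\rfloor a_i .
\end{equation}
For $z\in M$ the first sum lies in $\BoxOp(\Sc)$. Hence:
\begin{equation}\label{R}
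\text{\emph{each $x\in M$ is a sum of elements of $M_1$ and at most one hole.}}
\end{equation}

\begin{Lemma}\label{group}
Suppose that $x\in M_{kn}$ is a sum of elements of $M_1$ and at most $n$
further elements of $M$, each of degree at most $k$. Then $x$ is a sum of $n$
elements of $M_k$.
\end{Lemma}

\begin{proof}
Form $n$ groups, putting the further elements into different groups. Fill each
group up to degree $k$ with the summands from $M_1$. As $\deg x=kn$, there are
exactly enough of them.
\end{proof}

\begin{Lemma}\label{interior}
If $y\in\Lambda$ is interior to $\Cc$, then $\delta_j>0$ for some
$j\ge d+1-\deg y$.
\end{Lemma}

\begin{proof}
Consider coordinates with respect to all members of $\Tc$. Those of the points
of $\Lambda$ have a common denominator $D$. Choose $q\in\Cc$ with no zero
coordinate, and so short that $y-q\in\Cc$ and all coordinates of $q$ have
absolute value less than $1/D$. Then no point of $\Lambda\pm q$ has a zero
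coordinate, and adding $q$ to a point of $\Lambda$ leaves its negative
coordinates negative.

Thus a point $x\in\Lambda$ lies in $M$ if and only if $x+q\in\Cc(\Sc)$ for some
$\Sc\in\Tc$, and this $\Sc$ is unique. By \eqref{round}, applied to $x+q$, the
set $M$ is the disjoint union of the sets $b+\sum_i\ZZ_{\ge0}a_i$, taken over
the pairs $(\Sc,b)\in\Tc\times\Lambda$ with $b+q\in\Pi(\Sc)$. Each of these
sets has generating function $t^{\deg b}/(1-t)^{d+1}$. So $\delta_j$ counts the
pairs with $\deg b=j$.

Now write $y-q=\sum_i r_ia_i$ with $\Sc\in\Tc$ and all $r_i>0$, and round up:
put $b=\sum_i\lceil r_i\rceil a_i-y$. Then
$b+q=\sum_i(\lceil r_i\rceil-r_i)a_i\in\Pi(\Sc)$ and $\deg b\ge d+1-\deg y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The definitions give $1\le\mva\le\mmidp\le\midp$ and $1\le\mEhr\le d$. By
\eqref{R}, an element of the minimal Hilbert basis is a hole or has degree $1$,
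so $\mHilb\le\mhole$.

\smallskip\noindent
$\bullet$ \underline{$\midp\le\mhole$ and $\mva\le\mHilb$:}
Write $x\in M_{kn}$ as in \eqref{R}. If $k\ge\mhole$, then Lemma \ref{group}
applies for every $n\ge1$. If $k=\mHilb$, first split the hole, if present,
into Hilbert basis elements. There are at most $\mhole$ of these, so Lemma
\ref{group} applies for every $n\ge\mhole$.

\smallskip\noindent
$\bullet$ \underline{$\mhole\le\mEhr$ and $\mhole\le d-1$:}
Let $h\in\BoxOp(\Sc)$ be a hole, where $\Sc\subset\Pc$ is any empty
$d$-simplex. The lattice point $y=a_0+\dots+a_d-h$ has positive
$\Sc$-coordinates, so it is interior to $\Cc(\Sc)$ and to $\Cc$. Its degree is
$d+1-\deg h$. Lemma \ref{interior} gives $\deg h\le\mEhr$. Since $\Sc$ is
empty, $\deg y\ge2$, which says that $\deg h\le d-1$.
\end{proof}

\section{Extremal examples}

Below, $\eb_1,\dots,\eb_d$ is the standard basis of $\RR^d$. We use the same
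polytopes as \cite{CHHH}. The first shows that the six invariants can all be
equal.

\begin{Theorem}[{\cite[Theorem 2.1]{CHHH}}]
For $2\le j\le d-1$, there is an empty $d$-simplex whose six invariants all
equal $j$.
\end{Theorem}

\begin{proof}
Let $\Pc$ have the vertices $v_0=0$, $v_i=\eb_i$ for $0<i<d$, and
$v_d=\eb_1+\dots+\eb_j+j\eb_d$. The point $\sum_i r_ia_i$ is integral exactly
when, modulo $1$, we have $jr_d\equiv0$,
$r_0\equiv\dots\equiv r_j\equiv-r_d$, and $r_i\equiv0$ for $j<i<d$. So the
nonzero points of $\BoxOp(\Pc)$ are
\[
b_s=\frac{s}{j}\,a_d+\frac{j-s}{j}\,(a_0+\dots+a_j),\qquad 1\le s\le j-1,
\]
and $\deg b_s=j+1-s$. By \eqref{round}, the $\delta$-vector of a simplex counts
its box points by degree. Hence $\Pc$ is empty and $\mEhr=j$.

Let $k<j\le kn$. The point $b_1+(kn-j)a_0\in M_{kn}$ has $r_d=1/j$. However it
is written as a sum in $M$, one summand also has $r_d=1/j$. That summand rounds
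down to $b_1$, so its degree is at least $j>k$. Thus $k\Pc$ is not very ample.
This gives $\mva\ge j$, and Theorem \ref{main} finishes the proof.
\end{proof}

The second polytope, which \cite{CHHH} takes from Ogata \cite{Ogata}, shows
that $\mHilb$ can exceed $\midp$. We study it along vertical lines, as Laso\'n
and Micha{\l}ek \cite{LM} do for their segmental fibrations.

\begin{Theorem}[{\cite[Theorem 2.6]{CHHH}}]
For each $d\ge4$, there is an integral convex polytope of dimension $d$ with
$\mHilb=d-1$ and $\mmidp=\midp=d-2$.
\end{Theorem}

\begin{proof}
Put $L=d(d-2)+1$. Let $\Sc$ have the vertices $v_0=0$, $v_i=\eb_i$ for
$0<i<d$, and $v_d=\eb_1+\dots+\eb_{d-1}+L\eb_d$. Let $\Pc=\Sc+[0,\eb_d]$ and
$e=(\eb_d,0)$. The cone $\Cc$ consists of the points
\begin{equation}\label{rep}
(y_1,\dots,y_{d-1},z,n)=\sum_{i=0}^d r_ia_i+\theta e,
\qquad r_i\ge0,\quad 0\le\theta\le n .
\end{equation}
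Here $y_i=r_i+r_d$, $z=Lr_d+\theta$ and $n=\sum_i r_i$.

\smallskip\noindent
{\bf (First Step)}
For integers $z$ and $n\ge1$, put $p(z,n)=(1,\dots,1,z,n)$. For such a point,
$r_1=\dots=r_{d-1}=1-r_d$ and $r_0=n-(d-1)+(d-2)r_d$. So the conditions
$r_i\ge0$ read $\max\{0,\frac{d-1-n}{d-2}\}\le r_d\le1$. Since
$\frac{L}{d-2}=d+\frac1{d-2}$, we get
\begin{equation}\label{fibre}
p(z,n)\in M\iff
\begin{cases}
0\le z\le L+n &\text{if } n\ge d-1,\\
d(d-1-n)<z\le L+n &\text{if } n\le d-2 .
\end{cases}
\end{equation}

\smallskip\noindent
{\bf (Second Step)}
Suppose that $p(z,n)$ is a sum of elements of $M$ of degree at most $k$, where
$k\le d-2$. If some summand has all $y_i=1$, then $z>d(d-1-k)$ by
\eqref{fibre}. Otherwise every summand has some $y_i=0$, hence has $r_d=0$, and
so $z\le n$. Therefore no such sum exists when $n<z\le d(d-1-k)$.

Taking $k=d-2$ and the point $u=p(d,d-1)\in M$, we find $\mHilb\ge d-1$. For
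$k\le d-3$, choose a multiple $n$ of $k$ with $d\le n<2d$. Then $p(2d,n)\in M$
shows that $k\Pc$ lacks (IDP). Hence $\mmidp\ge d-2$.

\smallskip\noindent
{\bf (Third Step)}
Let $x\in M\setminus\{u\}$ have degree $n\ge d-1$. We claim that
$x-a\in M\setminus\{u\}$ for some $a$ of the form $a_i$ or $a_i+e$. It is
enough to achieve $x-a\in M$. Indeed, if $x-a=u$, then exchanging $a_i$ and
$a_i+e$ turns the difference into $u\pm e$, which lies in $M$ by \eqref{fibre}.

If some representation \eqref{rep} of $x$ has $r_i\ge1$, take $a=a_i$ when
$\theta\le n-1$, and $a=a_i+e$ otherwise. Suppose that no representation does.
Then $r_d>0$, for $r_d=0$ would make every $r_i$ an integer and so force $n=0$.
Thus $0<y_i<2$ for all $i$, which means $x=p(z,n)$. Moreover
$n=r_0+(d-1)-(d-2)r_d<d$, so $n=d-1$. If $z\le d-1$, then
$x=a_1+\dots+a_{d-1}+ze$ is a representation with $r_1=1$. Hence $z>d$, as
$x\ne u$. By \eqref{fibre}, one of $x-a_0$ and $x-a_0-e$ lies in $M$. This
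proves the claim.

By iteration, every element of $M$ of degree at least $d$ is a sum of one
element of $M_{d-2}$ and elements of $M_1$. For $k\ge d-2$ and $n\ge2$ we have
$kn\ge d$, so Lemma \ref{group} yields $\midp\le d-2$. Finally, $\mHilb\le d-1$
by Theorem \ref{main}.
\end{proof}

\section{Further restrictions}

The case $n=1$ of (IDP) is automatic. Hence Lemma \ref{group} always leaves
room for two large summands, which improves the bound $\midp\le\mhole$ in two
ways.

\begin{Theorem}\label{two}
Let $d\ge2$ and $k=\mmidp$. Then
\begin{itemize}
\item[(1)] $\midp\le k\lceil\mhole/(2k)\rceil$;
\item[(2)] $\midp\le\max\{\mHilb,\lfloor2\mhole/3\rfloor\}$.
\end{itemize}
\end{Theorem}

\begin{proof}
In each case, let $K$ be the right-hand side, and let $x\in M_{mn}$ with
$m\ge K$ and $n\ge2$. By Lemma \ref{group}, it suffices to write $x$ as a sum
of elements of $M_1$ and at most two elements of degree at most $K$.

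(1) Since $\mhole\le2K\le mn$, statement \eqref{R} shows that $x$ is an element
of $M_{2K}$ plus elements of $M_1$. As $K$ is a multiple of $k$, the polytope
$K\Pc$ has (IDP). So the element of $M_{2K}$ splits into two of degree $K$.

(2) Write the hole $h$ in \eqref{R}, if present, as a sum of as few elements of
degree at most $K$ as possible. Such a sum exists because $K\ge\mHilb$. Any two
of its terms have total degree at least $K+1$. Three or more terms would thus
give $2\deg h\ge3(K+1)>2\mhole$, which is impossible.
\end{proof}

Combine (1) with $\mhole\le d-1$. We get $\midp=k$ when $k\ge(d-1)/2$, and in
all cases $m\Pc$ has (IDP) for every integer $m\ge(d-3)/2+k$. These are the two
assertions established in the proof of \cite[Theorem 3.2]{CHHH}. The second
amounts to $\midp\le\lceil(d-3)/2\rceil+k$. It is printed there without the
ceiling, a form that we do not claim for even $d$.

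\begin{thebibliography}{99}

\bibitem{BR}
M. Beck and S. Robins, \emph{Computing the Continuous Discretely},
Undergraduate Texts in Mathematics, Springer, 2007.

\bibitem{BS}
M. Beck and F. Sottile, Irrational proofs for three theorems of Stanley,
\emph{European J. Combin.} {\bf 28} (2007), 403--409.

\bibitem{BGT}
W. Bruns, J. Gubeladze and N. V. Trung, Normal polytopes, triangulations, and
Koszul algebras, \emph{J. Reine Angew. Math.} {\bf 485} (1997), 123--160.

\bibitem{CHHH}
D. A. Cox, C. Haase, T. Hibi and A. Higashitani, Integer decomposition property
of dilated polytopes, \emph{Electron. J. Combin.} {\bf 21} (2014), no.~4,
P4.28. Our references are to the version arXiv:1211.5755.

\bibitem{EW}
G. Ewald and U. Wessels, On the ampleness of invertible sheaves in complete
projective toric varieties, \emph{Results Math.} {\bf 19} (1991), 275--278.

\bibitem{LM}
M. Laso\'n and M. Micha{\l}ek, Non-normal very ample polytopes -- constructions
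and examples, \emph{Exp. Math.} {\bf 26} (2017), 130--137.

\bibitem{LeTran}
B. Le Tran, On $k$-normality and regularity of normal toric varieties,
arXiv:1708.04340.

\bibitem{LTZ}
J. Liu, L. E. Trotter, Jr. and G. M. Ziegler, On the height of the minimal
Hilbert basis, \emph{Results Math.} {\bf 23} (1993), 374--376.

\bibitem{Ogata}
S. Ogata, Very ample but not normal lattice polytopes, \emph{Beitr. Algebra
Geom.} {\bf 54} (2013), 291--302.

\end{thebibliography}

\end{document}
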